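\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tt}{\widetilde T}
\newcommand{\cN}{\mathcal N}
\newcommand{\ff}{\mathbf f}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Convex and star-shaped truncations]{Weak type $(1,1)$ bounds for rough maximal singular integrals with convex and star-shaped truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\Omega\in L\log L(\Sp^{d-1})$ with mean zero, we prove that the rough maximal singular integral remains of weak type $(1,1)$ when the supremum is taken over the truncations by all symmetric convex bodies. More generally, we treat all star-shaped truncations whose boundaries are thin with a given modulus $\omega$. We bound the weak type norm by an explicit Lorentz norm of $\Omega$, and we prove the reverse inequality for monotone kernels. For a regular modulus and a bounded nonzero kernel, the estimate holds exactly when $\omega$ satisfies the Dini condition. Endpoint variation and jump inequalities along arbitrary chains of truncations are also obtained.
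\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $\Omega\in L^1(\Sp^{d-1})$ and $K(y)=|y|^{-d}\Omega(y/|y|)$. For a Borel set $D$ containing a neighbourhood of the origin, put
\[
T^D_\Omega f(x)=\int_{y\notin D}K(y)f(x-y)\,dy .
\]
Suppose that $\int\Omega(\theta)\,d\theta=0$, where $d\theta$ is surface measure. The balls $D=B(0,\epsilon)$ give the rough singular integral and its maximal truncation,
\[
T_\Omega f=\lim_{\epsilon\to0}T_\Omega^{B(0,\epsilon)}f,\qquad T^*_\Omega f=\sup_{\epsilon>0}|T_\Omega^{B(0,\epsilon)}f|.
\]
Let $\mathcal K$ be the family of all convex bodies symmetric about the origin. We study the larger operator
\[
T^{**}_\Omega f(x)=\sup_{D\in\mathcal K}|T^D_\Omega f(x)|.
\]
In other words, the truncation may be made in any norm on $\R^d$, and the norm may change with $x$.

The $L^p$ bounds for $T_\Omega$ and $T_\Omega^*$, with $1<p<\infty$ and $\Omega\in L\log L$, go back to Calder\'on and Zygmund \cite{CZ}; a Fourier analytic approach was given in \cite{DR}. The weak type $(1,1)$ of $T_\Omega$ is due to Christ and Rubio de Francia \cite{CR} and Hofmann \cite{Hof} in the plane, and to Seeger \cite{S} in every dimension. For $T^*_\Omega$, Honz\'ik \cite{H} obtained a local $L(\log\log L)^{2+\epsilon}$ estimate with $\Omega$ bounded. Bhojak and Mohanty \cite{BM} then proved the weak type $L\log\log L$ estimate for $\Omega\in L\log L$.

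Write $\rho_D(\theta)=\sup\{r>0:r\theta\in D\}$. Our first result is the following.

\begin{theorem}\label{Main}
Let $\Omega\in L\log L(\Sp^{d-1})$ have mean zero and let $f\in L^1(\R^d)$. Then
\[
\|T^{**}_\Omega f\|_{L^{1,\infty}}\le C_d\|\Omega\|_{L\log L}\|f\|_1 .
\]
Moreover, for almost every $x$,
\[
T_\Omega f(x)=\lim_{\substack{D\in\mathcal K\\ \diam D\to0}}\Big(T^D_\Omega f(x)+f(x)\int\Omega(\theta)\log\rho_D(\theta)\,d\theta\Big).
\]
\end{theorem}

This strengthens the main theorem of \cite{BM}, and also the following result of Lai, which removed the double logarithm.

\begin{theorem}[\cite{L}]\label{Lai}
If $\Omega\in L\log L(\Sp^{d-1})$ has mean zero, then $T^*_\Omega$ is of weak type $(1,1)$.
\end{theorem}

Theorem \ref{Lai} has since been extended to variations and jumps \cite{BS}, to sparse bounds \cite{W} and to non-convolution kernels \cite{LX}. These works concern truncations by balls. Comparing a convex body with its inscribed ball by means of the rough maximal function costs the logarithm of its eccentricity, and so does not give Theorem \ref{Main}. For comparison, averages of an $L^1$ function over symmetric convex bodies of unrestricted eccentricity need not converge. Non-spherical truncations were studied earlier by Harboure \cite{Ha}.

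One would like to impose no condition on the shape beyond star-shapedness. This is possible on $L^2$ but not at the endpoint, and we determine how much regularity is needed. A general truncation destroys the cancellation of $K$, so we first build the cancellation into the operator. Fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$. Put $\phi_r=r^{-d}\phi(\cdot/r)$ and
\[
\Tt^D_\Omega f(x)=\int_{y\notin D}K(y)\big(f(x-y)-\phi_{|y|}*f(x)\big)\,dy .
\]
We have $\Tt^D_\Omega=T^D_\Omega$ if $\Omega$ has mean zero and $D=B(0,\epsilon)$, and also if $\Omega$ is odd and $D=-D$.

\begin{definition}
A \emph{star} is a Borel set $D\subseteq\R^d$ which contains a neighbourhood of the origin and satisfies $tD\subseteq D$ for $0<t<1$. A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,1]$ with $\omega(t)\ge t$. We let $\mathcal S(\omega,A)$ be the family of stars such that
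\begin{equation}\label{thin}
\big|\{y:|y|\le R,\ \dist(y,\partial D)\le tR\}\big|\le A\,\omega(t)R^d\qquad(R>0,\ 0<t\le1).
\end{equation}
With $\sigma$ denoting normalised surface measure, we set
\[
\Tt^*_{\Omega,\omega}f=\sup_{D\in\mathcal S(\omega,A)}|\Tt_\Omega^Df|,\qquad
\|\Omega\|_\omega=\int_0^1\Big(\sup_{\sigma(G)\le\omega(t)}\int_G|\Omega|\,d\theta\Big)\frac{dt}t .
\]
\end{definition}

For $\omega(t)=t$ this is the usual norm of $L\log L$, which we denote by $\|\Omega\|_{L\log L}$. The remaining theorems assume no cancellation of $\Omega$.

\begin{theorem}\label{Star}
For every modulus $\omega$ and every $A>0$,
\[
\|\Tt^*_{\Omega,\omega}f\|_{L^{1,\infty}}\le C_{d,A}\|\Omega\|_\omega\|f\|_1 .
\]
\end{theorem}

\begin{theorem}\label{Sharp}
Let $\omega$ be a modulus with $\omega(t)/\sqrt t$ nonincreasing, let $A$ be larger than a dimensional constant, and let $\Omega\in L^1(\Sp^{d-1})$.
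\begin{enumerate}
\item[(i)] If $|\Omega(\theta)|$ is a nondecreasing function of $|\theta\cdot\ee|$ for some unit vector $\ee$, then
\[
\|\Tt^*_{\Omega,\omega}\|_{L^1\to L^{1,\infty}}\ge c_d\|\Omega\|_\omega .
\]
\item[(ii)] If $\int_0^1\omega(t)\,dt/t=\infty$ and $\Omega\ne0$, then $\Tt^*_{\Omega,\omega}$ is not of weak type $(1,1)$.
\end{enumerate}
Both statements remain true if only symmetric stars are used.
\end{theorem}

For these moduli, therefore, $\|\Omega\|_\omega<\infty$ is the optimal rearrangement invariant condition, even among odd kernels. Some cases are listed below, with $1<p<\infty$.
\[
\begin{array}{c|c|c|c}
\omega(t)\text{ comparable to}&t^a,\ 0<a\le\frac12&\exp\big(-(\log\frac1t)^{1/p}\big)&(\log\frac et)^{-p/(p-1)}\\[2pt]\hline
\text{optimal class}&L\log L&L(\log L)^p&L^{p,1}
\end{array}
\]
For a bounded $\Omega\neq0$, the weak type estimate holds if and only if $\int_0^1\omega(t)\,dt/t<\infty$. The case $\omega\equiv1$ of (ii) is a relative of R. Fefferman's observation \cite{F} that the average of the one-dimensional maximal functions over all directions is not of weak type $(1,1)$. We do not determine the optimal class of odd kernels for balls or for $\mathcal K$ alone; see \cite{CJW} for recent work on the corresponding question for the rough maximal function.

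Finally we consider variations. For a function $F$ on a partially ordered set, let
\[
V_qF=\sup_{t_0\le\dots\le t_n}\Big(\sum_i|F(t_i)-F(t_{i-1})|^q\Big)^{1/q}.
\]
Let $N_\lambda F$ be the supremum of those $n$ for which there are $s_1\le t_1\le\dots\le s_n\le t_n$ with $|F(t_i)-F(s_i)|>\lambda$ for all $i$. We order stars by inclusion.

\begin{theorem}\label{Var}
Let $0<a\le1$ and $q>2$. Regard $\Tt_\Omega f(x)$ as a function of $D\in\mathcal S(t^a,A)$. Then
\[
\|V_q\Tt_\Omega f\|_{L^{1,\infty}}+\sup_{\lambda>0}\big\|\lambda(N_\lambda\Tt_\Omega f)^{1/2}\big\|_{L^{1,\infty}}\le C_{d,A,a,q}\|\Omega\|_{L\log L}\|f\|_1 .
\]
\end{theorem}

The single chain of centred balls recovers the theorem of Bhojak and Shrivastava \cite{BS}. Here the chain may depend on $x$.

Away from $\partial D$ we use known tools. These are Seeger's estimates and the Rademacher--Menshov argument of Krause and Lacey \cite{KL} and Lai \cite{L}, in the simplified form of \cite{BS}. The new difficulty is that $\partial D$ may pass through arbitrarily many scales, in directions which change with the scale and with $x$. It is handled by Lemma \ref{layer}, a maximal estimate over thin layers. That lemma rests on a finite approximation of the directional integrals whose accuracy does not depend on the frequency.

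Section 2 contains the proof of Theorem \ref{Star}. Theorems \ref{Main} and \ref{Var} follow in Section 3, and Theorem \ref{Sharp} is proved in Section 4. Constants implicit in $\lesssim$ may depend on $d$, on the fixed $\phi$, and on $A,a,q$, but not on $\omega$ or $\Omega$. The side length of a cube $Q$ is $l(Q)$, and $M$ is the Hardy--Littlewood maximal operator.

\section{Proof of Theorem \ref{Star}}

Let $f\in L^1$. In polar coordinates we see that the integral of $\int_{|y|>\epsilon}|K(y)f(x-y)|\,dy$ over any ball of radius $R$ is at most $2R\epsilon^{-1}\|\Omega\|_1\|f\|_1$. Hence all our truncated integrals converge absolutely outside one null set. The indicators of any family of stars containing a fixed ball form a separable set for local convergence in measure. By dominated convergence, our suprema can thus be taken over countable families, and they are measurable.

\subsection{Decomposition of the kernel and of the function}

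Call $\Omega$ an \emph{atom} if $|\Omega|\le v^{-1}\one_G$ for a set $G$ with $\sigma(G)=v>0$. For an atom we have $\|\Omega\|_1\lesssim1$, and we put
\[
\Lambda_0=1+\log\frac1v,\qquad\Lambda=\int_0^1\min\Big(1,\frac{\omega(t)}v\Big)\frac{dt}t .
\]
Then $\Lambda\ge\Lambda_0$, with equality for $\omega(t)=t$. For general $\Omega$, the layer cake formula gives
\[
\|\Omega\|_\omega=|\Sp^{d-1}|\int_0^\infty\!\!\int_0^1\min\big(\sigma\{|\Omega|>u\},\omega(t)\big)\frac{dt}t\,du .
\]
Cutting $\Omega$ along the sets $\{2^{n-1}<|\Omega|\le2^n\}$, we obtain atoms $\Omega_n$ with disjoint supports and numbers $c_n\ge0$ such that
\begin{equation}\label{atoms}
\Omega=\sum_nc_n\Omega_n,\qquad\sum_nc_n\Lambda(\Omega_n)\lesssim\|\Omega\|_\omega,\qquad\sum_nc_n\Lambda_0(\Omega_n)\lesssim\|\Omega\|_{L\log L}.
\end{equation}

Fix $\alpha>0$ and let $f=g+b$, $b=\sum_{Q\in\mathcal F}b_Q$, be the Calder\'on--Zygmund decomposition at height $\alpha$. The cubes $Q$ are dyadic and disjoint, $b_Q$ is supported in $Q$, and
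\begin{equation}\label{CZ}
\int b_Q=0,\qquad\|b_Q\|_1\lesssim\alpha|Q|,\qquad\sum_Q|Q|\le\frac{\|f\|_1}\alpha,\qquad\|g\|_2^2\lesssim\alpha\|f\|_1.
\end{equation}
Put $B_j=\sum_{l(Q)=2^j}b_Q$.

We use the $3^d$ dyadic grids
\[
\{2^n((0,1]^d+m+(-1)^nu):n\in\Z,\ m\in\Z^d\},\qquad u\in\{0,\tfrac13,\tfrac23\}^d.
\]
Every cube of side at most $2^n/3$ lies in a cube of side $2^n$ from one of them. For $s>3$ and $l(Q)=2^{j-s}$, choose such a cube $R_s(Q)$, of side $2^{j+5}$, containing $Q+\{|y|\le2^{j+2}\}$. By Chebyshev's inequality the set
\[
Z_s=\Big\{\sum_Q\one_{R_s(Q)}>2^{(d+1)s}\Big\}
\]
has measure $\lesssim2^{-s}\sum|Q|$. So the exceptional set $E=\bigcup_Q(100d)Q\cup\bigcup_{s>3}Z_s$ satisfies $|E|\lesssim\|f\|_1/\alpha$.

We measure the bad part by
\[
\|u\|_X=\inf\Big\{\frac{\|u_1\|_1}{\|f\|_1}+\frac{\|u_2\|_2}{(\alpha\|f\|_1)^{1/2}}:\ |u|\le|u_1|+|u_2|\text{ a.e. outside }E\Big\}.
\]
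This quantity is homogeneous and countably subadditive. Chebyshev's inequality shows that
\begin{equation}\label{cheb}
\|u\|_X\lesssim1\quad\Longrightarrow\quad|\{|u|>\alpha\}|\lesssim\|f\|_1/\alpha .
\end{equation}

\subsection{Estimate for the good part}

We include variations and jumps from the start. Fix $q>2$; for Theorem \ref{Star} the value $q=3$ suffices. Define
\[
J_\mu F=\sup_{t_0\le\dots\le t_n}\sum_i\big(|F(t_i)-F(t_{i-1})|-\mu\big)_+ ,
\]
so that
\begin{equation}\label{J}
\mu N_{2\mu}F\le J_\mu F\le\int_\mu^\infty N_\lambda F\,d\lambda\le\mu^{-1}(V_2F)^2 .
\end{equation}
For $F=F(x,t)$ put
\[
\cN(F)=\max\Big\{\|V_qF\|_{L^2(dx)},\ \sup_{\mu>0}\Big(\mu\int J_\mu F\,dx\Big)^{1/2}\Big\}\le\|V_2F\|_{L^2(dx)}.
\]
This functional satisfies Minkowski's inequality (compare \cite{MSZ}). Indeed, if $F=\int F_z\,d\pi(z)$ and $\mu=\int\mu_z\,d\pi(z)$ with $\pi\ge0$, then $J_\mu F\le\int J_{\mu_z}F_z\,d\pi(z)$. Taking $\mu_z$ proportional to $\cN(F_z)$ gives $\cN(F)\le\int\cN(F_z)\,d\pi(z)$.

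The L\'epingle inequality in the form of Jones, Seeger and Wright \cite{JSW} states that the sequence $F(x,n)=\phi_{2^{-n}}*H(x)$, $n\in\Z$, satisfies
\[
\|V_qF\|_2+\sup_{\lambda>0}\|\lambda(N_\lambda F)^{1/2}\|_2\lesssim\|H\|_2 .
\]
Let $\Delta_k$ be the Fourier projection onto $\{2^k\le|\xi|<2^{k+1}\}$ and let $P_n=\sum_{k\le n}\Delta_k$. Plancherel's theorem gives $\sum_n\|P_nH-\phi_{2^{-n}}*H\|_2^2\lesssim\|H\|_2^2$. Hence, by \eqref{J},
\begin{equation}\label{Lep}
\cN\big((P_nH)_{n\in\Z}\big)\lesssim\|H\|_2 .
\end{equation}

We use the double dyadic decomposition of \cite{DR}, with an input which may depend on the scale. For a sequence $\ff=(f_j)_{j\in\Z}$ in $L^2$ put
\[
[\ff]^2=\sup_k\sum_j\|\Delta_{k-j}f_j\|_2^2 ,
\]
and assume that this is finite. For $2^j\le r<2^{j+1}$ write $f_{(r)}=f_j$ and $h_{k,r}=\Delta_{k-j}f_j$. Define
\[
F_{k,\theta}(x,t)=\int_t^\infty\big(h_{k,r}(x-r\theta)-\phi_r*h_{k,r}(x)\big)\frac{dr}r,\qquad0<t\le\infty .
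\]
The integral converges since $\|h_{k,r}\|_\infty\lesssim(2^k/r)^{d/2}[\ff]$.

\begin{lemma}\label{dir}
Let $k\in\Z$.
\begin{enumerate}
\item[(a)] For every $\theta$ we have $\cN(F_{k,\theta})\lesssim\min(1,2^k)[\ff]$.
\item[(b)] If $\Omega$ is an atom, then
\[
\int|\Omega(\theta)|\,\cN(F_{k,\theta})\,d\theta\lesssim\min(1,2^k,v^{-1}2^{-k/8})[\ff].
\]
\item[(c)] For $0<\tau<1$ there are a Borel partition of $\Sp^{d-1}$ into $O(\tau^{-8d})$ sets $C_p$ and directions $\theta_p$ such that
\[
\cN(F_{k,\theta}-F_{k,\theta_p})\lesssim\tau^{1/4}[\ff]\qquad(\theta\in C_p).
\]
\end{enumerate}
The partition depends on $k$ and $\ff$, but the constants do not.
\end{lemma}

\begin{proof}
Let $[\ff]=1$. Define a measure $\mathfrak m$, of mass at most one and carried by $\{2^k\le|\xi|<2^{k+1}\}$, by
\[
\int\varphi\,d\mathfrak m=\sum_j\int\varphi(2^j\xi)\,|\widehat{\Delta_{k-j}f_j}(\xi)|^2\,d\xi .
\]
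We may assume $\mathfrak m\neq0$. Consider a multiplier $m(\xi,u)$, $1\le u\le2$, with
\[
m(\xi,1)=0,\qquad|\partial_um|\le\kappa_1\ \ \mathfrak m\text{-a.e.},\qquad\sup_u\|m(\cdot,u)\|_{L^2(\mathfrak m)}=\kappa_0\le\kappa_1 .
\]
Let $a_j(\cdot,u)$ be obtained by applying the multiplier $m(2^j\xi,u)$ to $\Delta_{k-j}f_j$, and set
\[
F(x,2^ju)=\sum_{i\ge j}a_i(x,2)-a_j(x,u).
\]
We claim that
\begin{equation}\label{mult}
\cN(F)\lesssim\kappa_0^{1/4}\kappa_1^{3/4}.
\end{equation}
The first term of $F$ equals $P_{k-j}H$, where $H=\sum_ia_i(\cdot,2)$ and $\|H\|_2\le\kappa_0$. So \eqref{Lep} applies to it. Since $a_j(x,1)=0$, the $2$-variation of the second term is $\lesssim(\sum_j(V_2a_j)^2)^{1/2}$. For a function $a$ on $[1,2]$ with $a(1)=0$ we have $\|a\|_\infty^2\le2\|a\|_2\|a'\|_2$, and hence
\[
(V_2a)^2\le2\|a\|_\infty\|a'\|_1\lesssim\|a\|_2^{1/2}\|a'\|_2^{3/2}.
\]
H\"older's inequality and Plancherel's theorem now give $\sum_j\|V_2a_j\|_{L^2(dx)}^2\lesssim\kappa_0^{1/2}\kappa_1^{3/2}$. This proves \eqref{mult}.

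The function $F_{k,\theta}$ corresponds to
\[
m_\theta(\xi,u)=\int_1^u\big(e^{-2\pi ir\theta\cdot\xi}-\widehat\phi(r\xi)\big)\frac{dr}r .
\]
Here $\kappa_1\lesssim\min(1,2^k)$, which gives (a). Integration by parts shows that $|m_\theta(\xi,u)|\lesssim(1+|\theta\cdot\xi|)^{-1}$. Thus $\int\kappa_0(\theta)^2\,d\theta\lesssim2^{-k}$, and so $\int\cN(F_{k,\theta})\,d\theta\lesssim2^{-k/8}$. Together with (a), this gives (b).

For (c) we use Dudley's packing argument \cite{D}. Let $Z=\tau\Z\cap[-2/\tau,2/\tau]$. Choose $\xi$ at random according to the normalisation of $\mathfrak m$, and independently choose $z\in Z$ uniformly. Let $\varrho(\theta,\theta')$ be the probability that exactly one of $\theta\cdot\xi$ and $\theta'\cdot\xi$ exceeds $z$.

Suppose that $\varrho(\theta,\theta')\le\tau^4$. Since $\#Z\lesssim\tau^{-2}$, outside a set of $\xi$ of $\mathfrak m$-measure $O(\tau^2)$ no point of $Z$ separates $\theta\cdot\xi$ from $\theta'\cdot\xi$. For such $\xi$, the two numbers either differ by at most $\tau$ or both have modulus at least $1/\tau$. In either case $|m_\theta(\xi,u)-m_{\theta'}(\xi,u)|\lesssim\tau$. So \eqref{mult} applies to $m_\theta-m_{\theta'}$ with $\kappa_0\lesssim\tau$ and $\kappa_1\lesssim1$, and it gives $\cN(F_{k,\theta}-F_{k,\theta'})\lesssim\tau^{1/4}$.

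Now take $P\ge2$ directions with pairwise $\varrho$-distances greater than $\tau^4$. Draw $n=\lceil2\tau^{-4}\log P\rceil$ independent samples $(\xi,z)$. Since $\binom P2e^{-n\tau^4}<1$, with positive probability every pair of these directions is separated by one of the half-spaces $\{y:y\cdot\xi>z\}$. But $n$ half-spaces divide $\R^d$ into $O(n^d)$ cells. Therefore $P\lesssim(\tau^{-4}\log P)^d$, and so $P\lesssim\tau^{-8d}$. Take a maximal separated family $(\theta_p)$, and assign each $\theta$ to the first $p$ with $\varrho(\theta,\theta_p)\le\tau^4$.
\end{proof}

On each compact interval of radii, $\sum_{|k|\le n}h_{k,r}\to f_{(r)}$ in $L^2(dx)$, uniformly in $r$. Passing to a subsequence, we get convergence of the integrands below in $L^1_{\rm loc}(\R^d\setminus\{0\})$ for almost every $x$. Hence, for almost every $x$ and for all Borel sets $L$ contained in a compact annulus,
\begin{equation}\label{expand}
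\begin{split}
\int_LK(y)\big(f_{(|y|)}(x-y)&-\phi_{|y|}*f_{(|y|)}(x)\big)\,dy\\
&=-\sum_k\int\Omega(\theta)\int_0^\infty\one_L(r\theta)\,\partial_rF_{k,\theta}(x,r)\,dr\,d\theta ,
\end{split}
\end{equation}
where the series is summed along that subsequence.

\begin{lemma}\label{good}
With $D$ ranging over all stars, $\cN(\Tt_\Omega g)\lesssim\|\Omega\|_{L\log L}\|g\|_2$. The same bound holds for $\|\sup_D|\Tt^D_\Omega g|\|_2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an atom, and take $f_j=g$, so that $[\ff]=\|g\|_2$. By Lemma \ref{dir}(b),
\[
\sum_k\int|\Omega(\theta)|\,\cN(F_{k,\theta})\,d\theta\lesssim\Lambda_0\|g\|_2 .
\]
Apply \eqref{expand} to $L=B(0,R)\setminus D$ and let $R\to\infty$. The last bound justifies dominated convergence, and we get
\[
\Tt^D_\Omega g(x)=\sum_k\int\Omega(\theta)F_{k,\theta}(x,\rho_D(\theta))\,d\theta .
\]
Since $\rho_D(\theta)$ is monotone in $D$, Minkowski's inequality gives $\cN(\Tt_\Omega g)\lesssim\Lambda_0\|g\|_2$. Now use \eqref{atoms}. The last assertion follows because $\R^d$ is a star and $\Tt_\Omega^{\R^d}=0$.
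\end{proof}

\subsection{Estimate for thin layers}

A \emph{layer} is a Borel set $L\subset\R^d\setminus\{0\}$ which meets every ray from the origin in an interval, possibly empty or unbounded. It has \emph{thickness at most $\beta$} if
\[
\int_{L\cap\{r\le|y|\le2r\}}|K(y)|\,dy\le\beta\qquad\text{for all }r>0.
\]

\begin{lemma}\label{layer}
There is $c=c(d)>0$ with the following property. Let $\Omega$ be an atom, let $\beta>0$, and let $f_j\ge0$. There are functions $W_1,W_2$ with
\[
\|W_1\|_1\lesssim\beta\sum_j\|f_j\|_1,\qquad\|W_2\|_2\lesssim\Lambda_0\beta^c[\ff],
\]
such that, for almost every $x$ and every layer $L$ of thickness at most $\beta$,
\[
\int_L|K(y)|f_{(|y|)}(x-y)\,dy\le W_1(x)+W_2(x).
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega\ge0$ and $[\ff]=1$, and we take $q=3$. By monotone convergence it suffices to consider layers contained in compact annuli. Put
\[
W_1=\beta\sum_j\sup_{2^j\le r<2^{j+1}}\phi_r*f_j .
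\]
This has the required norm, and it dominates $\int_LK(y)\,\phi_{|y|}*f_{(|y|)}(x)\,dy$. Let $Y_k(x)$ be the supremum over $L$ of the modulus of the $k$-th term in \eqref{expand}. We shall take for $W_2$ a majorant of $\sum_kY_k$.

The inner integral in \eqref{expand} is a single increment of $F_{k,\theta}(x,\cdot)$. Hence Lemma \ref{dir}(b) gives
\begin{equation}\label{Y1}
\|Y_k\|_2\lesssim\min(1,2^k,v^{-1}2^{-k/8}).
\end{equation}
We claim that, uniformly in $k$,
\begin{equation}\label{Y2}
\|Y_k\|_2\lesssim\beta^{2c}.
\end{equation}
The geometric mean of the two bounds has sum $O(\Lambda_0\beta^c)$, so the claim proves the lemma.

In view of \eqref{Y1} we may assume $\beta\le1/4$. Take the partition of Lemma \ref{dir}(c), and replace $F_{k,\theta}$ by $F_{k,\theta_p}$ on $C_p$. For every layer, the error is at most
\[
\sum_p\int_{C_p}\Omega(\theta)\,V_3(F_{k,\theta}-F_{k,\theta_p})(x)\,d\theta ,
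\]
which has $L^2$ norm $O(\tau^{1/4})$. There remain $O(\tau^{-8d})$ terms of the form
\[
\int_0^\infty w(r)\,\partial_rF(x,r)\,dr,\qquad F=F_{k,\theta_p},\qquad w(r)=\int_{C_p}\Omega(\theta)\one_L(r\theta)\,d\theta .
\]
The function $w$ is nonnegative and compactly supported in $(0,\infty)$. Its supremum and its total variation are $O(1)$, because $L$ is a layer. Also $\int_r^{2r}w(t)\,dt/t\le\beta$ for every $r$. By the coarea formula, for almost every $u>0$ the set $\{w>u\}$ is, up to a null set, a union of $n(u)$ disjoint intervals, and $\int n(u)\,du\lesssim1$. We write
\[
\int w\,\partial_rF\,dr=\int_0^{\|w\|_\infty}\!\!\int_{\{w>u\}}\partial_rF\,dr\,du .
\]

The levels $u\le\sqrt\beta$ contribute at most
\[
V_3F(x)\int_0^{\sqrt\beta}n(u)^{2/3}\,du\lesssim\beta^{1/6}\,V_3F(x).
\]
Let $u>\sqrt\beta$. If one of the $n(u)$ intervals has $dr/r$-measure $\ell$, then $u\min(\ell,\log2)\le\beta$. As $\sqrt\beta<\log2$, this forces $\ell\le\sqrt\beta$. By the Cauchy--Schwarz inequality these levels contribute at most
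\[
\mathcal G(x)\int_0^{\|w\|_\infty}\big(n(u)\sqrt\beta\big)^{1/2}du\lesssim\beta^{1/4}\mathcal G(x),\qquad
\mathcal G(x)^2=\int_0^\infty|r\partial_rF(x,r)|^2\frac{dr}r .
\]
Neither $V_3F$ nor $\mathcal G$ depends on $L$. Both have $L^2$ norm $O(1)$, by Lemma \ref{dir}(a) and by the definition of $[\ff]$. We conclude that
\[
\|Y_k\|_2\lesssim\tau^{1/4}+\tau^{-8d}\beta^{1/6}.
\]
The choice $\tau=\beta^{1/(100d)}$ proves \eqref{Y2} with $c=1/(800d)$.
\end{proof}

\subsection{Estimates of Seeger}

Let $H_j$, $j\in\Z$, be kernels supported in $\{2^{j-2}\le|y|\le2^{j+2}\}$ and satisfying
\begin{equation}\label{rad}
|\partial_r^lH_j(r\theta)|\le C_H\,r^{-d-l}\qquad(0\le l\le5d).
\end{equation}
For fixed $s$ write $j(Q)=s+\log_2l(Q)$. The next statement consists of Lemmas 2.1 and 2.2 of \cite{S}; see also \cite[\S2.3]{BM}.

\begin{lemma}[\cite{S}]\label{Seeger}
There is $\delta=\delta(d)>0$ such that for each $s>3$ there are kernels $\Gamma^s_j$ with the following property. For any family of disjoint dyadic cubes $Q$, and any functions $b_Q$ supported in $Q$ with $\int b_Q=0$ and $\|b_Q\|_1\lesssim\alpha|Q|$,
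\begin{gather*}
\Big\|\sum_Q\Gamma^s_{j(Q)}*b_Q\Big\|_2^2\lesssim C_H^22^{-2\delta s}\alpha\sum_Q\|b_Q\|_1,\\
\|(H_{j(Q)}-\Gamma^s_{j(Q)})*b_Q\|_1\lesssim C_H2^{-\delta s}\|b_Q\|_1 .
\end{gather*}
\end{lemma}

The following maximal version is essentially contained in \cite{L,BS}. We include the short proof, which uses only the properties \eqref{CZ} of the functions $b_Q$ and their supports.

\begin{lemma}\label{RM}
For $s>3$, with $I$ ranging over all intervals of integers,
\[
\Big\|\sup_I\Big|\sum_{j\in I}H_j*B_{j-s}\Big|\,\Big\|_X\lesssim C_H\,s\,2^{-\delta s}.
\]
\end{lemma}

\begin{proof}
Splitting $\mathcal F$ into $3^d$ parts, we may assume that all $R_s(Q)$ belong to one grid. Define the generation $n(Q)$ to be the number of distinct cubes $R_s(Q')$ which contain $R_s(Q)$.

Let $x\notin Z_s$. The distinct cubes $R_s(Q)$ containing $x$ form a decreasing chain with at most $2^{(d+1)s}$ members, and the $i$-th member has generation $i$. Also $H_{j(Q)}*b_Q$ vanishes outside $R_s(Q)$. So at $x$ the supremum is at most
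\[
2\max_{n\le2^{(d+1)s}}\Big|\sum_{n(Q)\le n}H_{j(Q)}*b_Q(x)\Big| .
\]
By Lemma \ref{Seeger}, replacing $H_j$ by $\Gamma_j^s$ produces an error of $L^1$ norm $O(C_H2^{-\delta s}\|f\|_1)$. Each interval $(0,n]$ is a disjoint union of dyadic intervals $J$ of distinct lengths. The remaining maximum is therefore bounded by
\[
\sum_{l=0}^{(d+1)s}\Big(\sum_{|J|=2^l}\Big|\sum_{n(Q)\in J}\Gamma^s_{j(Q)}*b_Q\Big|^2\Big)^{1/2}.
\]
Apply Lemma \ref{Seeger} to each family $\{Q:n(Q)\in J\}$. For every $l$, the summand has $L^2$ norm $O(C_H2^{-\delta s}(\alpha\|f\|_1)^{1/2})$.
\end{proof}

\subsection{Estimate for the bad part}

Let $\Omega$ be an atom. The part of $\Tt^D_\Omega b$ involving $\phi$ is bounded, with absolute values inside the integral, by
\[
\mathcal E=\|\Omega\|_1\int_0^\infty|\phi_r*b|\,\frac{dr}r .
\]
Outside $E$ we have $\phi_r*b_Q=0$ for $r\le l(Q)$. For larger $r$, cancellation gives $\|\phi_r*b_Q\|_1\lesssim r^{-1}l(Q)\|b_Q\|_1$. Thus $\|\mathcal E\|_X\lesssim1$.

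Choose a smooth $\psi\ge0$ supported in $\{1/2\le|y|\le2\}$ with $\sum_j\psi(2^{-j}y)=1$ for $y\ne0$, and put $K_j=K\psi(2^{-j}\cdot)$. For $s\le3$, the convolution $|K_j|*|B_{j-s}|$ vanishes outside $E$. Hence, outside $E$,
\[
T^D_\Omega b=\sum_{S=4,8,16,\dots}\mathcal B^D_S,\qquad\mathcal B_S^D=\sum_{S\le s<2S}\sum_j(K_j\one_{D^c})*B_{j-s}.
\]
We have the trivial bound
\begin{equation}\label{triv}
|\mathcal B^D_S|\le\mathcal A_S:=\sum_{S\le s<2S}\sum_j|K_j|*|B_{j-s}|,\qquad\|\mathcal A_S\|_X\lesssim S .
\end{equation}
Put
\[
\gamma=\frac\delta{6d+2},\qquad\beta_S=\min\Big(1,\frac{\omega(2^{-\gamma S})}v\Big),\qquad\mathcal B^*_S=\sup_{D\in\mathcal S(\omega,A)}|\mathcal B^D_S| .
\]

\begin{lemma}\label{block}
We have $\|\mathcal B_S^*\|_X\lesssim v^{-1}2^{-\gamma S}+S\beta_S+\Lambda_0\beta_S^c$.
\end{lemma}

\begin{proof}
Let $\epsilon=2^{-\gamma S}/4$. Write $\psi=\sum_\nu\psi_\nu$ as a sum of $O(\epsilon^{-d})$ smooth nonnegative functions, where $\psi_\nu$ is supported in a ball $U_\nu$ of radius $\epsilon$ and has derivatives of order $l\le5d$ bounded by $O(\epsilon^{-l})$. Put $H^\nu_j=K\psi_\nu(2^{-j}\cdot)$. Both $H^\nu_j$ and $|H^\nu_j|$ satisfy \eqref{rad} with $C_H\lesssim v^{-1}\epsilon^{-5d}$.

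Given $D$, let $I_\nu$ be the set of $j$ for which $2^jU_\nu\subset D^c$. Let $I'_\nu$ be the set of $j$ for which $2^jU_\nu$ meets both $D$ and $D^c$. Since $D$ is a star, these are intervals of integers. We have
\begin{equation}\label{split}
|\mathcal B^D_S|\le\sum_{s,\nu}\Big|\sum_{j\in I_\nu}H^\nu_j*B_{j-s}\Big|+\sum_{s,\nu}\sum_{j\in I_\nu'}|H^\nu_j|*|B_{j-s}| ,
\end{equation}
where $S\le s<2S$. In the second sum write $|b_Q|=b_Q'+\alpha_Q\one_Q$, with $\int b'_Q=0$ and $0\le\alpha_Q\lesssim\alpha$. Lemma \ref{RM} applies to the first sum in \eqref{split} and to the contribution of the functions $b_Q'$. After taking the supremum over $D$, their total $X$ norm is
\[
\lesssim\epsilon^{-d}\cdot v^{-1}\epsilon^{-5d}\cdot S^22^{-\delta S}\lesssim v^{-1}2^{-\gamma S}.
\]

It remains to treat the functions $\alpha_Q\one_Q$. If $j\in I'_\nu$, then $H^\nu_j$ is supported in
\[
L=\{y\ne0:\ \dist(y,D)\le4\epsilon|y|\ \text{ and }\ \dist(y,D^c)\le4\epsilon|y|\}.
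\]
The quantity $\dist(r\theta,D)/r=\dist(\theta,r^{-1}D)$ is nondecreasing in $r$, while $\dist(r\theta,D^c)/r$ is nonincreasing. So $L$ is a layer. Its points satisfy $\dist(y,\partial D)\le2^{-\gamma S}|y|$. By \eqref{thin}, and since $|\Omega|\le v^{-1}$ and $\|\Omega\|_1\lesssim1$, its thickness is $O(\beta_S)$.

For $m\in\Z$ and $mS\le i<(m+1)S$, let $f_i$ be the indicator of the union of those $Q\in\mathcal F$ with
\[
(m-2)S\le\log_2l(Q)<(m+1)S .
\]
If $2^i\le|y|<2^{i+1}$ and $\psi(2^{-j}y)\neq0$, then $j\in\{i,i+1\}$. In that case all cubes of side $2^{j-s}$, $S\le s<2S$, occur in $f_i$. As the cubes are disjoint, the remaining contribution to \eqref{split} is
\[
\lesssim\alpha\int_L|K(y)|f_{(|y|)}(x-y)\,dy .
\]
Each cube occurs for three values of $m$, and $f_i$ depends only on $m$. Therefore
\[
\sum_i\|f_i\|_1\le3S\sum_Q|Q|,\qquad[\ff]^2\le3\sum_Q|Q| ,
\]
where the second bound uses the orthogonality of the $\Delta_{k-i}$ within each block of indices. Lemma \ref{layer} and \eqref{CZ} give a majorant, independent of $D$, whose $X$ norm is $O(S\beta_S+\Lambda_0\beta_S^c)$.
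\end{proof}

We can now finish the proof of Theorem \ref{Star}. The intervals $(2^{-\gamma S},2^{-\gamma S/2})$ are disjoint, and $\min(1,\omega(t)/v)\ge\beta_S$ on each of them. Hence $\sum_SS\beta_S\lesssim\Lambda$, and in particular $\beta_S\lesssim\Lambda/S$. We use \eqref{triv} for $S\le2\Lambda/\gamma$ and Lemma \ref{block} for larger $S$. Since $v^{-1}\le e^{\Lambda}$,
\[
\sum_S\|\mathcal B_S^*\|_X\lesssim\Lambda+\sum_{S>2\Lambda/\gamma}\Big(v^{-1}2^{-\gamma S}+S\beta_S+\Lambda_0(\Lambda/S)^c\Big)\lesssim\Lambda .
\]
So $\|\Tt^*_{\Omega,\omega}b\|_X\lesssim\Lambda$ for atoms. The set $E$ does not depend on the kernel, and so \eqref{atoms} gives $\|\Tt^*_{\Omega,\omega}b\|_X\lesssim\|\Omega\|_\omega$ in general. By Lemma \ref{good} and \eqref{CZ}, the same bound holds for $g$. Normalising $\|\Omega\|_\omega=1$ and applying \eqref{cheb} completes the proof. \qed

\section{Proofs of Theorems \ref{Main} and \ref{Var}}

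\subsection{Convex truncations}

The $tR$-neighbourhood of the boundary of a convex subset of $B(0,3R)$ has measure $O(tR^d)$ for $t\le1$. Intersecting with $B(0,3R)$, we see that every convex set satisfies \eqref{thin} with $\omega(t)=t$ and a dimensional constant $A$.

Let $\Omega$ have mean zero and let $D\in\mathcal K$. Choose a point $r_0\ee\in\partial D$ nearest to the origin, with $|\ee|=1$. By convexity and symmetry, $D\subset\{|y\cdot\ee|\le r_0\}$. Thus $r_0\le\rho_D(\theta)\le r_0/|\theta\cdot\ee|$. Since $\sigma\{|\theta\cdot\ee|<t\}\lesssim t$,
\begin{equation}\label{logrho}
\int|\Omega|\log\frac{\rho_D}{r_0}\,d\theta\le\int_0^1\int_{|\theta\cdot\ee|<t}|\Omega|\,d\theta\,\frac{dt}t\lesssim\|\Omega\|_{L\log L}.
\end{equation}
The cancellation of $\Omega$ gives
\[
T^D_\Omega f(x)-\Tt^D_\Omega f(x)=-\int\Omega(\theta)\int_{r_0}^{\rho_D(\theta)}\phi_r*f(x)\,\frac{dr}r\,d\theta .
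\]
By \eqref{logrho} this is $O(\|\Omega\|_{L\log L}Mf(x))$. The weak type estimate in Theorem \ref{Main} now follows from Theorem \ref{Star}.

Next, $\int\Omega\log\rho_D=\int\Omega\log(\rho_D/r_0)$ is bounded uniformly in $D$. So the supremum of the expression under the limit in Theorem \ref{Main} is also of weak type $(1,1)$. For $f\in C_c^\infty$, that expression differs from $T_\Omega^{B(0,r_0)}f(x)$ by at most $\|\Omega\|_1\|\nabla f\|_\infty\diam D$, and hence it converges. By density its oscillation as $\diam D\to0$ vanishes almost everywhere for each $f\in L^1$. Taking $D$ to be a ball identifies the limit. \qed

Theorem \ref{Star} also covers convex sets in arbitrary position. Let $C$ be closed and convex, and let $C'$ be the convex hull of $C\cup\{0\}$. Then $C\setminus B(0,\epsilon)$ is the difference of the stars $B(0,\epsilon)\cup C'$ and $B(0,\epsilon)\cup(C'\setminus C)$. Their boundaries lie in the union of three convex boundaries. Consequently, for every $\Omega\in L\log L$, the operator
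\[
\sup_{C,\,\epsilon}\Big|\int_{C\setminus B(0,\epsilon)}K(y)\big(f(x-y)-\phi_{|y|}*f(x)\big)\,dy\Big|
\]
is of weak type $(1,1)$.

\subsection{Variations and jumps}

Let $\omega(t)=t^a$ and let $\Omega$ be an atom. Along a chain of stars the sets $D_i\setminus D_{i-1}$ are disjoint. Hence the $1$-variation of $\mathcal B_S^D$ is at most $\mathcal A_S$, and the $1$-variation of the term involving $\phi$ is at most $\mathcal E$.

Here $\beta_S\le v^{-1}2^{-a\gamma S}$. By Lemma \ref{block}, there are $C,\eta>0$, depending on $d$ and $a$, such that $\|\mathcal B^*_S\|_X\lesssim2^{-2\eta S}$ for $S>C\Lambda_0$. For these $S$,
\[
V_2\mathcal B_S\le(2\mathcal A_S\mathcal B_S^*)^{1/2}\le2^{-\eta S}\mathcal A_S+2^{\eta S}\mathcal B^*_S ,
\]
so that $\|V_2\mathcal B_S\|_X\lesssim S2^{-\eta S}$. For $S\le C\Lambda_0$ we use \eqref{triv}. Summing in $S$ gives $\|V_2\Tt_\Omega b\|_X\lesssim\Lambda_0$. By \eqref{atoms}, for general $\Omega$,
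\[
\|V_2\Tt_\Omega b\|_X\lesssim\|\Omega\|_{L\log L}.
\]
Finally $N_\lambda(F+G)\le N_{\lambda/2}F+N_{\lambda/2}G$. Together with \eqref{J} this yields
\begin{align*}
V_q\Tt_\Omega f&\le V_q\Tt_\Omega g+V_2\Tt_\Omega b,\\
\lambda(N_\lambda\Tt_\Omega f)^{1/2}&\le2\big(\lambda J_{\lambda/4}\Tt_\Omega g\big)^{1/2}+2V_2\Tt_\Omega b .
\end{align*}
Theorem \ref{Var} follows from Lemma \ref{good} and \eqref{cheb}. \qed

\section{Proof of Theorem \ref{Sharp}}

In this section the implicit constants do not depend on $A$. The hypothesis on $\omega$ implies $\omega(t)\ge\sqrt t$. Fix a unit vector $\ee$ and put
\[
\tau(\theta)=\sigma\{\theta':|\theta'\cdot\ee|\ge|\theta\cdot\ee|\}.
\]
Then $\{\tau\le u\}$ is a pair of opposite caps of total $\sigma$-measure $u$. Define
\[
\Sigma=\{r\theta:r\ge1,\ \tau(\theta)\le\omega(r^{-3})\},\qquad\mathcal I=\int_\Sigma\min(|K(y)|,1)\,dy .
\]
We test the operator on random point masses. The point of the next lemma is that an admissible star can pick out the masses in $x-\Sigma$ at which the kernel has a favourable sign.

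\begin{lemma}\label{lower}
Let $c_0>0$, and let $A$ be sufficiently large in terms of $d$ and $c_0$. If $c_0\le\mathcal I\le\infty$, then
\[
\|\Tt^*_{\Omega,\omega}\|_{L^1\to L^{1,\infty}}\ge c(d,c_0)\,\mathcal I .
\]
This holds even if only symmetric stars are used.
\end{lemma}

\begin{proof}
Here constants may also depend on $c_0$. Multiplying $\Omega$ by one of $\pm1,\pm i$, we may assume that $\int_\Sigma\min((\operatorname{Re}K)_+,1)\ge\mathcal I/4$. Put
\[
k=\min\big((\operatorname{Re}K)_+,1\big)\one_{\Sigma\cap B(0,R)},\qquad m=\int k .
\]
Take any $R$ for which $m\ge c_0/5$ and $n=|B(0,2R)|$ is an integer. It suffices to bound the weak type norm below by a multiple of $m$, and then to let $R\to\infty$.

\emph{Choice of the points.} Let $z_1,\dots,z_n$ be independent and uniform in $B(0,2R)$. For $|x|\le R$ put $y_i=x-z_i$ and $h(x)=\sum_ik(y_i)$. Then $\mathbb Eh(x)=m$ and $\mathbb Eh(x)^2\le m^2+m$. By the Paley--Zygmund inequality, $h(x)\ge m/2$ with probability at least $2p$, where $p=p(c_0)>0$.

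The function $\omega(r^{-3})r^{3/2}$ is nondecreasing, and $d>3/2$. Hence $|\Sigma\cap B(0,r)|\lesssim\omega(r^{-3})r^d$. Apply Markov's inequality at the radii $r=2^l$, $l\ge0$, and sum the probabilities. With probability at least $1-p$ we obtain
\begin{equation}\label{count}
\#\{i:y_i\in\Sigma,\ |y_i|\le r\}\lesssim\omega(r^{-3})r^{d+1}\qquad\text{for all }r\ge1 .
\end{equation}
By Fubini's theorem we can fix distinct points $z_i$ and a set $G\subset B(0,R)$, with $|G|\ge p|B(0,R)|$, on which both $h\ge m/2$ and \eqref{count} hold. Removing a null set from $G$, we may assume that each $y_i$ is a nonzero Lebesgue point of $K$, and that no two of the $y_i$ are parallel.

\emph{Choice of the stars.} Fix $x\in G$ and let $\Theta=\{\pm y_i/|y_i|:k(y_i)>0\}$. Denote by $\Theta_t$ its $t$-neighbourhood in the sphere. We claim that
\begin{equation}\label{dirs}
\sigma(\Theta_t)\lesssim\omega(t)\qquad(0<t\le1).
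\end{equation}
The directions coming from $|y_i|>t^{-1/3}$ lie in $\{\tau\le\omega(t)\}$, and so contribute $O(\omega(t)+t^{d-1})$. By \eqref{count}, the others contribute $O(\omega(t)t^{-(d+1)/3}t^{d-1})$. Both bounds are $O(\omega(t))$, since $d\ge2$.

Let $D_0=B(0,1/2)$. For small $\eta>0$, define the symmetric star
\[
D_\eta=D_0\cup\bigcup_{\theta\in\Theta}\{r\theta':r>0,\ \theta'\in\Sp^{d-1},\ |\theta'-\theta|\le2\eta\}.
\]
We check \eqref{thin} in a ball of radius $R'$. The sphere $\partial D_0$ contributes $O(tR'^d)$. If $t<\eta$, the boundaries of the at most $2n$ convex cones contribute $O(ntR'^d)$. This is $O(\omega(t)R'^d)$ once $n\sqrt\eta\le1$.

If $t\ge\eta$, a point $u\theta'$ with $u\le R'$ which lies within $tR'$ of one of the cones has $\theta'\in\Theta_{4tR'/u}$. Moreover,
\[
\sigma(\Theta_{4tR'/u})\lesssim(R'/u)^{1/2}\omega(t).
\]
For $4tR'/u\le1$ this follows from \eqref{dirs} and the monotonicity of $\omega(t)/\sqrt t$. Otherwise it follows from $\omega(t)\ge\sqrt t$. Integration against $u^{d-1}du$ again gives $O(\omega(t)R'^d)$. So $D_0$ and $D_\eta$ belong to $\mathcal S(\omega,A)$ for all small $\eta$, provided $A$ is large in terms of $d$ and $c_0$.

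\emph{The test function.} Let $f_\eta=\sum_i\phi_\eta(\cdot-z_i)$, which does not depend on $x$ and has $\|f_\eta\|_1=n$. Then
\[
\Tt^{D_0}_\Omega f_\eta(x)-\Tt_\Omega^{D_\eta}f_\eta(x)=\int_{D_\eta\setminus D_0}K(y)\Big(\sum_i\phi_\eta(y_i-y)-\phi_{|y|}*f_\eta(x)\Big)dy .
\]
For small $\eta$, the ball $B(y_i,\eta)$ is contained in $D_\eta\setminus D_0$ if $k(y_i)>0$, and is disjoint from it otherwise. The last term contributes $o(1)$ by dominated convergence, since $\phi_{|y|}*f_\eta\lesssim n|y|^{-d}$ and the cones shrink to a null set. The difference therefore tends to $\sum_{k(y_i)>0}K(y_i)$, whose real part is at least $h(x)\ge m/2$.

Thus $\liminf_{\eta\to0}\Tt^*_{\Omega,\omega}f_\eta\ge m/4$ on $G$. By Fatou's lemma, the weak type norm is at least $m|G|/(5n)\gtrsim m$.
\end{proof}

To prove (i), normalise $\|\Omega\|_1=1$. As $|\Omega|$ is a nonincreasing function of $\tau$, we have $|\Omega|\lesssim1/\tau$. So there is a dimensional constant $C\ge1$ such that $|K(r\theta)|\le1$ for $r\ge C\tau(\theta)^{-1/2}$. On the other hand, $r\theta\in\Sigma$ for $1\le r\le\tau(\theta)^{-2/3}$. Therefore
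\[
\mathcal I\ge\int|\Omega|\log^+\frac1{C\tau^{1/6}}\,d\theta\gtrsim\int|\Omega|\log\frac e\tau\,d\theta\ge1 .
\]
For the middle inequality, the two logarithms are comparable on $\{\tau\le c_1\}$ for a small dimensional constant $c_1$. By monotonicity, this set carries at least the proportion $c_1$ of the last integral.

Monotonicity also shows that the supremum in the definition of $\|\Omega\|_\omega$ is attained at the set $\{\tau\le\omega(t)\}$. The substitution $t=r^{-3}$ now gives
\[
\tfrac13\|\Omega\|_\omega=\int_\Sigma|K|\le\mathcal I+\int|\Omega|\log(C\tau^{-1/2})\,d\theta\lesssim\mathcal I .
\]
Lemma \ref{lower}, with a dimensional constant $c_0$, proves (i).

For (ii), let $\ee$ be a Lebesgue point of $\min(|\Omega|,1)$ at which this function is positive. There is $c_\Omega>0$ such that $\int_{\{\tau\le u\}}\min(|\Omega|,1)\,d\theta\ge c_\Omega u$ for $0<u\le1$. For $r\ge1$ we have $\min(|K(r\theta)|,1)\ge r^{-d}\min(|\Omega(\theta)|,1)$. Hence
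\[
\mathcal I\ge\frac{c_\Omega}3\int_0^1\omega(t)\,\frac{dt}t=\infty ,
\]
and Lemma \ref{lower} applies again. \qed

\end{document}
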